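\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Invariant forms and vanishing]
{Invariant forms and Fujino's vanishing theorems for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's vanishing theorems on toric varieties
over any field. One local inequality shows that the two cohomology groups
being compared are computed, weight by weight, by identical \v Cech
complexes. No endomorphism and no Cox ring is needed.
\end{abstract}
\maketitle
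\tableofcontents

\section{Introduction}\label{sec1}

This note gives a direct proof of the following theorem of Fujino
\cite[Theorem 1.1]{fujino}. The variety in it may be singular,
non-simplicial and non-complete.

\begin{thm}[Main theorem I]\label{main}
Let $k$ be any field, $X$ a toric variety over $k$, $B$ a reduced torus
invariant Weil divisor, and $L$ a line bundle on $X$. For all $i,a\geq 0$
and $l\geq 1$,
\[
H^i(X,\widetilde\Omega^a_X(\log B)\otimes L^l)=0
\ \Longrightarrow\
H^i(X,\widetilde\Omega^a_X(\log B)\otimes L)=0.
\]
When $X$ is projective and $L$ is ample, the group on the right is zero
for every $i>0$.
\end{thm}

The sheaf in the statement is the following one.

\begin{defn}\label{def}
Let $\iota\colon V\hookrightarrow X$ be the union of the torus orbits of
codimension at most one. It is a smooth open set whose complement has
codimension at least two. We write
$\widetilde\Omega^a_X(\log B)$ for the coherent reflexive sheaf
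$\iota_*\Omega^a_V(\log B)$.
\end{defn}

For ample $L$, the case $B=0$ is the Bott--Danilov vanishing theorem, and
the case $a=\dim X$ gives the toric theorems of Kodaira and Norimatsu type.
The same argument proves Fujino's second main theorem
\cite[Theorem 1.6]{fujino}, which is of Kawamata--Viehweg type.

\begin{thm}[Main theorem II]\label{main2}
Let $D$ be a torus invariant $\mathbb Q$-Weil divisor on a toric variety
$X$ over $k$, and let $l\geq 1$ be an integer that clears its denominators.
For all $i\geq 0$,
\begin{align*}
H^i(X,\cO_X(lD))=0&\ \Longrightarrow\
H^i(X,\cO_X(\lfloor D\rfloor))=0,\\
H^i(X,\cO_X(K_X+lD))=0&\ \Longrightarrow\
H^i(X,\cO_X(K_X+\lceil D\rceil))=0.
\end{align*}
\end{thm}

The idea is this. A non-zero torus invariant form has order $0$ or $-1$
along each invariant prime divisor. So it has poles bounded by an invariant
divisor $G$ exactly when it has poles bounded by $lG$. The invariant parts
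of the \v Cech complexes for $G$ and $lG$ are therefore equal. The other
weights are reached by moving $G$ in its linear equivalence class.

Bott vanishing for toric varieties was stated by Danilov
\cite[7.5.2]{danilov}. It was proved in the simplicial case in \cite{bc},
and in general, by lifting the Frobenius morphism, in \cite{btlm}.
The simplest earlier proof of Theorem \ref{main} that we know is Fujino's,
which constructs a split injection into a direct image under the
multiplication map. The later approaches of \cite{kt} and \cite{totaro} use
endomorphisms of more general varieties, and that of \cite{wei} uses Hodge
theory.

The work closest to ours is Musta\c t\u a's \cite[Section 2]{mustata}.
He proved Theorem \ref{main} for smooth $X$ and $B=0$, using the Euler
sequence and local cohomology over the Cox ring. The idea of deducing
vanishing from the fact that a graded piece of cohomology depends only on
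signs is due to him (see also \cite{ems}). Grading the \v Cech complex by
characters is classical \cite[Section 3.5]{fulton}, and so is describing
sections one ray at a time (\cite[\S 4]{danilov}, \cite{klyachko},
\cite[Section 5.5]{perling}). Our contribution is the shortcut: we read the
dependence on signs directly from the forms $dx_j/x_j$ in codimension one.
This removes the constructions of both \cite{mustata} and \cite{fujino},
and it makes singularities and logarithmic poles cost nothing.

Section \ref{sec2} proves the two theorems and then compares the proof with
the earlier ones. Section \ref{sec3}, which is not needed for them, derives
a partial converse of Theorem \ref{main} from the same lemma.

Toric varieties are normal and are defined by finite fans. Apart from their
construction, Section \ref{sec2} uses two general facts. The \v Cech complex
of an affine open cover of a noetherian separated scheme computes the
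cohomology of a quasi-coherent sheaf \cite[III.4.5]{hartshorne}. For the
last sentence of Theorem \ref{main} we also use Serre's theorem: if
$\mathcal G$ is coherent and $L$ is ample on a projective variety $X$, then
$H^i(X,\mathcal G\otimes L^l)=0$ for $i>0$ and $l\gg 0$
\cite[III.5.3]{hartshorne}.

\section{Invariant forms and vanishing theorems}\label{sec2}

We begin with notation.

\begin{say}\label{notation}
Let $X=X(\Delta)$ have dimension $n$, torus $T=\Spec k[M]$, and affine
charts $U_\sigma$ for $\sigma\in\Delta$. A ray $\rho$ has primitive
generator $v_\rho$ and prime divisor $D_\rho$, so that
$\dv x^m=\sum_\rho\langle m,v_\rho\rangle D_\rho$ for $m\in M$.
Fix $a$ and $B$. For an invariant Weil divisor $G=\sum g_\rho D_\rho$, put
\[
\cF(G)=\iota_*\bigl(\Omega^a_V(\log B)\otimes\cO_V(G)\bigr).
\]
We regard its sections over $U_\sigma$ as $a$-forms on $T$.

Let $E$ be the space of invariant $a$-forms on $T$, that is, the $k$-span
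of the $a$-fold wedge products of the forms $dx^m/x^m$. Then
$\Gamma(T,\Omega^a_T)=\bigoplus_{m\in M}x^mE$. Put
\[
E_\sigma(G)=E\cap\Gamma(U_\sigma,\cF(G)).
\]
The \emph{sign} of a number is one of $+$, $0$, $-$.
\end{say}

The next lemma is the only computation.

\begin{lem}\label{key}
For every $\sigma\in\Delta$ the following hold.
\begin{itemize}
\item[(i)] $\Gamma(U_\sigma,\cF(G))
=\bigoplus_{m\in M}x^mE_\sigma(G+\dv x^m)$.
\item[(ii)] The subspace $E_\sigma(G)\subset E$ depends on $G$ only through
the signs of its coefficients.
\end{itemize}
\end{lem}

\begin{proof}
The set $U_\sigma\cap V$ is the union of $T$ and the $U_\rho$ for the rays
$\rho$ of $\sigma$. So a form on $T$ is a section over $U_\sigma$ if and
only if it is a section over each such $U_\rho$, and we may assume that
$\sigma=\rho$ is a ray.

Choose a basis of $M$ for which
$U_\rho=\Spec k[x_1,x_2^{\pm1},\dots,x_n^{\pm1}]$, with $D_\rho$ given by
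$x_1=0$. The forms $\omega_I=\bigwedge_{j\in I}dx_j/x_j$ with $|I|=a$ are a
basis of $E$. On $U_\rho$, the sheaf $\Omega^a_V(\log B)$ is free on the
forms $x_1^{e_I}\omega_I$, where $e_I=1$ if $1\in I$ and
$D_\rho\not\subset B$, and $e_I=0$ otherwise. Hence a form
$\sum c_{m,I}\,x^m\omega_I$, with $c_{m,I}\in k$, is a section of $\cF(G)$
over $U_\rho$ if and only if
\begin{equation}\label{ineq}
g_\rho+\langle m,v_\rho\rangle\geq e_I
\quad\text{whenever } c_{m,I}\neq 0.
\end{equation}
This is a separate condition for each $m$, and its left side is the
coefficient of $D_\rho$ in $G+\dv x^m$. That gives (i). Since
$e_I\in\{0,1\}$, the sign of an integer decides whether it is at least
$e_I$. That gives (ii).
\end{proof}

\begin{say}[Proof of Theorem \ref{main}]\label{proof1}
Take the \v Cech complex of $\cF(G)$ for the finite affine cover
$\{U_\sigma\}$. Let $C(G)$ be the subcomplex of invariant forms, whose terms
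are direct sums of the spaces $E_{\sigma_0\cap\dots\cap\sigma_p}(G)$.
The restriction maps are inclusions of spaces of forms on $T$, so
Lemma \ref{key} (i) gives
\begin{equation}\label{sum}
H^i(X,\cF(G))\simeq\bigoplus_{m\in M}H^i\bigl(C(G+\dv x^m)\bigr).
\end{equation}
Multiplying a divisor by $l$ does not change the signs of its coefficients.
By Lemma \ref{key} (ii),
\[
C(G+\dv x^m)=C(lG+\dv x^{lm}).
\]
Thus every summand of $H^i(X,\cF(G))$ in \eqref{sum} is also a summand of
$H^i(X,\cF(lG))$, and the first group vanishes if the second does.

Since $k[M]$ is factorial, $L$ is trivial on $T$. So $L\simeq\cO_X(G)$ for
an invariant Cartier divisor $G$, and then
$\cF(lG)\simeq\widetilde\Omega^a_X(\log B)\otimes L^l$ for all $l$.
This proves the implication. For ample $L$ on projective $X$, take
$l\gg 0$ and apply Serre's theorem. \qed
\end{say}

For the second theorem we only have to round.

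\begin{say}[Proof of Theorem \ref{main2}]\label{proof2}
Take $B=0$. If $a=0$, then $\cF(G)=\cO_X(G)$ and the right side of
\eqref{ineq} is always $0$. If $a=n$, then $\cF(G)\simeq\cO_X(K_X+G)$ and
the right side is always $1$. Let $t$ be the coefficient of $D_\rho$ in
$D+\dv x^m$. As $lt$ is an integer,
\[
\lfloor t\rfloor\geq 0\iff lt\geq 0,
\qquad
\lceil t\rceil\geq 1\iff lt\geq 1.
\]
By \eqref{ineq}, the complex $C(lD+\dv x^{lm})$ therefore equals
$C(\lfloor D\rfloor+\dv x^m)$ for $a=0$, and equals
$C(\lceil D\rceil+\dv x^m)$ for $a=n$. Now apply \eqref{sum}. \qed
\end{say}

The proofs are complete. We add three remarks.

\begin{rem}[Comparison with multiplication maps]
The proof in \cite[Section 2]{fujino} constructs a finite morphism
$F\colon X\to X'$ onto a copy of $X$, and then a homomorphism
$\Omega^a_{T'}\to F_*\Omega^a_T$ together with a retraction. It checks
locally that both maps respect logarithmic forms, and extends them to $X'$.
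It then identifies $F^*L'$ with $L^l$, and uses the projection formula and
the invariance of cohomology under finite direct images.

Of these steps, only a local calculation is left here. It is the description
\eqref{ineq} of the sections on $U_\rho$, which Fujino's local check also
requires. In place of the others we have an equality of complexes. Since
$m\mapsto lm$ is injective, \ref{proof1} exhibits $H^i(X,\cF(G))$ as a
direct summand of $H^i(X,\cF(lG))$, and so recovers Fujino's inclusion.
Multiplication maps also apply to non-equivariant sheaves
\cite[Section 3]{fujino}, which we do not treat.
\end{rem}

\begin{rem}[Comparison with the Cox ring]
Lemma \ref{key} (ii) corresponds to Musta\c t\u a's notion of a
$\{-1,0\}$-homogeneous module. To use that notion, he builds a module
representing $\Omega^a_X$ from the Euler sequence, proves that it is
homogeneous, transfers this property to local cohomology, and compares local
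cohomology with sheaf cohomology. Smoothness is assumed for the first step.
None of the four steps occurs above.
\end{rem}

\begin{rem}
The comparison of $\cF(G)$ with $\cF(lG)$ does not require $G$ to be
Cartier. It also applies to $\widetilde\Omega^a_X(\log(A+B))(-A)$, where
$A$ is reduced, invariant, and has no component in common with $B$. Along a
component of $A$ one simply has $e_I=1$ for all $I$. For finite fans, this
reproves \cite[Theorem 1.3]{polyhedra}.
\end{rem}

\section{A variant of the main theorem}\label{sec3}

Theorem \ref{main} compares two powers of $L$ when one exponent divides the
other. Lemma \ref{key} has no such restriction, and it shows that a single
power controls all the positive powers.

\begin{prop}\label{variant}
Keep the notation of Theorem \ref{main}. Write the $v_\rho$ as the rows of
a matrix in some lattice basis, and let $\delta$ be a positive common
multiple of its non-zero minors. Put $l_0=(n+1)\delta$. If
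$H^i(X,\widetilde\Omega^a_X(\log B)\otimes L^{l})$ vanishes for $l=l_0$,
then it vanishes for every $l\geq 1$.
\end{prop}

We use two facts about a non-empty rational polyhedron. Each minimal face is
an affine space, obtained by turning some of the defining inequalities into
equations and dropping the others \cite[Section 8.5]{schrijver}. If each
minimal face contains a lattice point, then the polyhedron is the convex
hull of its lattice points \cite[Section 16.3]{schrijver}.

\begin{proof}
Write $L\simeq\cO_X(G)$ as before, and fix $l\geq 1$ and $m\in M$. By
\eqref{sum} and Lemma \ref{key} (ii), it is enough to find $m'\in M$ such
that $l_0G+\dv x^{m'}$ and $lG+\dv x^m$ have the same signs.

Put $f_\rho(u)=\delta g_\rho+\langle u,v_\rho\rangle$ for
$u\in M_{\mathbb R}$, and put $w=(\delta/l)m$. The required signs are those
of the numbers $f_\rho(w)$. Let $P\ni w$ be the polyhedron defined by
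$f_\rho\geq 0$, $f_\rho=0$ or $f_\rho\leq 0$, according as $f_\rho(w)$ is
positive, zero or negative. By Cramer's rule and the choice of $\delta$,
every consistent system of equations $f_\rho=0$ has a solution in $M$.
So $P$ is the convex hull of its lattice points.

Choose $u_0,\dots,u_n\in P\cap M$, with repetitions allowed, whose affine
span contains $P$, and put $m'=u_0+\dots+u_n$. The coefficient of $D_\rho$
in $l_0G+\dv x^{m'}$ is $\sum_jf_\rho(u_j)$. Each term is zero or has the
sign of $f_\rho(w)$. If all the terms are zero, then $f_\rho(w)=0$ as well.
Hence the sum has the sign of $f_\rho(w)$.
\end{proof}

\begin{rem}
For $\mathbb P^n$ we may take $\delta=1$. The value $l_0=n+1$ cannot then be
lowered, since $H^n(\mathbb P^n,\cO(-l))$ is zero for $1\leq l\leq n$ and
non-zero for $l=n+1$.
\end{rem}

\end{document}
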